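\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
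\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumption}[thm]{Assumption}

\title[Killing vector fields at compact Cauchy horizons]{A short proof that Killing vector fields extend beyond compact Cauchy horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Petersen's theorem that a compact Cauchy horizon of constant non-zero surface gravity in a smooth vacuum spacetime is a Killing horizon, with the Killing vector field defined on both sides of the horizon and on the whole globally hyperbolic region.
The analytic core is a Carleman estimate for scalar functions.
We obtain it from a single divergence identity, by choosing a multiplier for which the bulk term is pointwise positive.
The two sides of the horizon are treated together, so the earlier construction on the globally hyperbolic side is reproved and no singular initial value problem has to be solved.
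\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Moncrief and Isenberg conjectured in 1983 that a vacuum spacetime can contain a compact Cauchy horizon only if it has a Killing vector field normal to that horizon \cite{MI83}.
Such spacetimes would then be exceptional, as strong cosmic censorship predicts.
They proved the conjecture for analytic four-dimensional spacetimes in which the generators of the horizon are closed.

For smooth metrics, the known results concern horizons of constant non-zero surface gravity.
By work of Bustamante and Reiris \cite{BR21} and of Gurriaran and Minguzzi \cite{GM22}, this condition holds on a connected horizon as soon as one generator is incomplete.
A Killing vector field on the globally hyperbolic side was found by Friedrich, R\'acz and Wald \cite{FRW99} for closed generators, and by Petersen and R\'acz \cite{PR23} in general.
The other side contains closed timelike curves and is out of reach of the Cauchy problem.
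Petersen \cite{P21} extended the Killing vector field to that side by unique continuation.

His proof has four substantial parts: the solution of the Killing equation to infinite order at the horizon \cite{PR23}, an existence theory for wave equations with data on the horizon \cite{P18}, a system of wave and transport equations due to Ionescu and Klainerman \cite{IK13}, and a singular Carleman estimate, which takes up most of \cite{P21}.
In this paper we prove the same theorem without quoting any of these.
The existence theory is not needed, the Carleman estimate comes from one integration by parts, and the remaining two parts take about a page each.

\subsection{Main results}

Throughout, $(M,g)$ is a smooth connected time-oriented Lorentzian manifold of dimension $n+1\geq 2$, and $\Sigma\subset M$ is a closed acausal topological hypersurface, not necessarily compact.
Its domain of dependence $D(\Sigma)$ is open and globally hyperbolic.
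The boundary of $D(\Sigma)$ consists of the future and past Cauchy horizons $\cH_\pm\subset I^\pm(\Sigma)$, see \cite[Lem.~14.43, Prop.~14.53]{ON83}.
We write $\cH$ for one of them, assumed non-empty.
The following regularity theorem is needed already to define the surface gravity.

\begin{thm}[{\cite[Cor.~1.43]{La15}, \cite[Thm.~18]{Mi15}}] \label{thm: smooth}
If $\cH$ is compact and $\Ric(X,X)\geq 0$ for all lightlike vectors $X$, then $\cH$ is a smooth totally geodesic lightlike hypersurface.
\end{thm}

\begin{definition} \label{def: kappa}
A smooth lightlike hypersurface has \emph{constant non-zero surface gravity} if it carries a nowhere vanishing lightlike tangent vector field $V$ with $\n_VV=\kappa V$ for a constant $\kappa\neq 0$.
\end{definition}

The open set $\cO$ in the theorems below is the union of $D(\Sigma)$ and a collar of $\cH$.
It is connected if $\Sigma$ is.
For disconnected $\Sigma$, assertions of uniqueness or vanishing refer to the components of $\cO$ that meet $\cH$.

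\subsubsection{Compact Killing horizons}
The main theorem is \cite[Thms.~1.4 and 1.5]{P21}.

\begin{thm}[Killing horizon] \label{thm: main}
Let $\Ric=0$ and let $\cH$ be compact with constant non-zero surface gravity.
Then there is an open set $\cO\supset\cH\cup D(\Sigma)$ on which exactly one smooth Killing vector field $W$ satisfies
\[
	W|_\cH=V.
\]
Near $\cH$, the field $W$ is spacelike in $D(\Sigma)$, lightlike on $\cH$ and timelike outside $D(\Sigma)\cup\cH$, and it commutes with the geodesic vector field $\p_t$ of Subsection~\ref{subsec: time}.
\end{thm}

\subsubsection{Extension of other Killing vector fields}
The same argument gives \cite[Thm.~1.7]{P21}.

\begin{thm}[Extension of Killing vector fields] \label{thm: extension}
In the setting of Theorem~\ref{thm: main}, let $Y$ be a smooth vector field near $\cH$ such that $\cL_Yg$ vanishes to infinite order at $\cH$.
Then exactly one Killing vector field on $\cO$ agrees with $Y$ to infinite order at $\cH$.
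\end{thm}

\subsubsection{Unique continuation for wave equations}
By a wave operator we mean a linear second order operator on a vector bundle, with smooth coefficients, whose principal part is $\pm\Box$.
The next statement is \cite[Thm.~1.11]{P21}, where the dominant energy condition is assumed in place of the null energy condition.

\begin{thm}[Wave equations] \label{thm: wave}
Let $\Ric(X,X)\geq0$ for all lightlike $X$ and let $\cH$ be compact with constant non-zero surface gravity.
Then there is an open set $\cO\supset\cH\cup D(\Sigma)$ with the following property.
If a smooth section on $\cO$ is annihilated by a wave operator and vanishes to infinite order at $\cH$, then it is zero.
\end{thm}

\subsubsection{Relation to previous literature}
The closest work is \cite{P21}.
From it and from \cite{P18} we take the null time function $t$, the use of large negative powers of $t$ as weights, and the plan of coupling a wave estimate to a transport estimate.
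Our contribution is the proof of the Carleman estimate, together with the shorter route to Theorem~\ref{thm: main} that it opens.
Deriving Carleman estimates from divergence identities is a well-established technique, and so is correcting a borderline choice by a power of the defining function; see in particular Alexakis, Schlue and Shao \cite{ASS16} and Holzegel and Shao \cite{HS16}.

Section~\ref{sec: Killing} consists of short proofs of known facts.
Proposition~\ref{prop: jets} is due to Petersen and R\'acz \cite{PR23}, after Moncrief and Isenberg \cite{MI83}, and we follow their idea of combining the linearised Einstein equation with a maximum principle on $\cH$.
The system in Lemma~\ref{le: system} is a form of \cite[Prop.~2.10]{IK13}, which grew out of the work of Alexakis, Ionescu and Klainerman on bifurcate horizons \cite{AIK10}.
We derive it from the Killing transport of Kostant \cite{Ko55} and Geroch \cite{Ge69}.
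The propagation of a Killing vector field from a Cauchy hypersurface is classical, see \cite{Mo75}.

Besides Theorem~\ref{thm: smooth}, we quote only textbook material: causality theory \cite{ON83}, standard curvature identities \cite{Be87}, and the Cauchy problem for linear wave equations \cite{BGP07}.

\subsection{Strategy of the proofs}

The idea is visible in the product of the Misner spacetime with a circle,
\[
	g=2\,dt\,dx-t\,dx^2+dy^2 \quad\text{on } \R\times S^1\times S^1 .
\]
Here $N:=\grad t=t\p_t+\p_x$, and conjugating $\Box$ by $\abs t^\la$ gives $\Box+\la^2t^{-1}+2\la t^{-1}N$.
Let $v$ have compact support in $\{t\neq0\}$ and let $b$ be locally constant there.
Integration by parts gives
\begin{multline*}
	\int\Big(\Box v+\frac{\la^2}tv\Big)\,\abs t^b\,\frac{Nv}t\\
	=\frac12\int\abs t^{b-2}\Big((1-b)\big((Nv)^2+(\p_xv)^2+\la^2v^2\big)+bt\,(\p_yv)^2\Big).
\end{multline*}
The commutator used in \cite{P21} corresponds to $b=0$.
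The $y$-derivative then drops out, and on a general horizon it comes back with a coefficient of unknown sign.
This is what forces a separate lower bound for the self-adjoint part of the conjugated operator, and a case distinction, in that proof.
We take instead
\[
	b=\tfrac12\sgn(t).
\]
Now every term on the right is positive, on both sides of the horizon.
On a general horizon, all additional terms are smaller than these by a factor $\abs t^{1/2}$, so they are absorbed pointwise and need not be computed.

Section~\ref{sec: UC} carries this out and deduces unique continuation for coupled wave and transport equations.
In Section~\ref{sec: Killing} we extend $V$ so that it is independent of $t$, show that the extension is Killing to infinite order, and apply unique continuation.
This gives a Killing vector field on a full collar of $\cH$.
The collar contains a Cauchy hypersurface of $D(\Sigma)$, so the ordinary Cauchy problem finishes the proof.

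\begin{notation}
Our conventions are $\Box=\tr_g\n^2$ and $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$, and $\n_t:=\n_{\p_t}$.
We write $\cM(a_1,\dots,a_k)$ for an expression that is linear in $(a_1,\dots,a_k)$, involves no further derivatives, and has smooth coefficients.
A smooth tensor field is $O(t^m)$ if it equals $t^m$ times a smooth one, and $O(t^\infty)$ if this holds for every $m$.
In estimates, $O(\cdot)$ has its usual meaning.
\end{notation}

\section{The unique continuation theorem} \label{sec: UC}

No curvature condition is used in this section.

\begin{assumption} \label{ass}
$\cH\subset M$ is a smooth compact totally geodesic lightlike hypersurface with constant non-zero surface gravity.
After multiplying $V$ by a constant, $\kappa=\frac12$.
\end{assumption}

\subsection{The null time function} \label{subsec: time}

Since $\cH$ is totally geodesic, $\n_XV$ is orthogonal to $T\cH$ for every $X\in T\cH$.
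So there is a one-form $\eta$ on $\cH$ with
\begin{equation} \label{eq: eta}
	\n_XV=\tfrac12\eta(X)V,\qquad \eta(V)=1.
\end{equation}
The condition $g(L,\cdot)|_{T\cH}=\eta$ determines a vector field $L$ along $\cH$ up to multiples of $V$, and exactly one choice is lightlike.
This $L$ is transversal to $\cH$, since $g(L,V)=1$.
For small $\e>0$, the map $(t,x)\mapsto\exp_x(tL)$ identifies $(-\e,\e)\times\cH$ with a relatively compact open neighbourhood $\cU$ of $\cH$.
The vector field $\p_t$ is lightlike and geodesic.
We shall decrease $\e$ finitely many times, in a way that depends only on $g$, $\cH$ and $V$.

Define
\[
	N:=\grad t,\qquad \psi:=g(N,N),\qquad K:=N-\psi\,\p_t,\qquad E:=\{\p_t,N\}^\perp .
\]
As $g(\p_t,\p_t)=0$ and $g(\p_t,N)=1$, the bundle $E$ is spacelike.
Both $K$ and $E$ are tangent to the level sets of $t$, and $g(K,K)=-\psi$.
For a function $v$, let $\n^Ev$ be the orthogonal projection of $\grad v$ to $E$.
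Pairing with $\p_t$ and with $N$ shows that
\begin{equation} \label{eq: grad}
	\grad v=(\p_tv)N+(Kv)\p_t+\n^Ev .
\end{equation}
We measure derivatives by the degenerate norm
\[
	\abs{dv}_*^2:=(Nv)^2+(Kv)^2+\abs t\,\abs{\n^Ev}^2,
\]
while $\abs{dv}$ refers to a fixed Riemannian metric on $M$.
The next lemma contains all the geometry that enters the Carleman estimate.

\begin{lemma} \label{le: geometry}
We have $N|_\cH=V$, $\psi=t+O(t^2)$ and $\Box t=1+O(t)$.
For small $\e$, every function $v$ on $\cU$ satisfies $\abs t\abs{dv}\leq C\abs{dv}_*$ and
\begin{align}
	t\,g(\grad v,\grad v)&=(Nv)^2-(Kv)^2+t\abs{\n^Ev}^2+O(t)\abs{dv}_*^2, \label{eq: metric}\\
	2t\,\Hess(t)(\grad v,\grad v)&=(Nv)^2-(Kv)^2+O(\abs t^{1/2})\abs{dv}_*^2, \label{eq: Hessian}
\end{align}
with constants independent of $v$.
\end{lemma}

\begin{proof}
On $\cH$, the vector $N$ is normal and $g(N,L)=1$, so $N=V$ and $\psi=0$ there.
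By \eqref{eq: eta},
\[
	\Hess(t)(X,\cdot)=\tfrac12\eta(X)\,dt\qquad\text{for } X\in T\cH .
\]
Thus, on $\cH$, the Hessian vanishes on $E\times E$ and $\Box t=2\Hess(t)(V,L)=1$.
The general identity $d\psi=2\Hess(t)(N,\cdot)$ gives $\p_t\psi=1$ on $\cH$.
This proves the first sentence.
Choose $\e$ such that $\frac12\leq\psi/t\leq2$.

Write $p=\p_tv$, $k=Kv$ and $w=\n^Ev$.
Since $Nv=\psi p+k$, we have
\begin{equation} \label{eq: sizes}
	\abs{tp}+\abs k+\abs t^{1/2}\abs w\leq C\abs{dv}_* ,
\end{equation}
whence $\abs t\abs{dv}\leq C\abs{dv}_*$.
Moreover,
\begin{equation} \label{eq: square}
	t(\psi p^2+2pk)=\frac t\psi\big((Nv)^2-k^2\big)=(Nv)^2-(Kv)^2+O(t)\abs{dv}_*^2 .
\end{equation}
By \eqref{eq: grad}, $g(\grad v,\grad v)=\psi p^2+2pk+\abs w^2$, so \eqref{eq: metric} follows.
With $U=k\p_t+w$, we also get
\[
	2\Hess(t)(\grad v,\grad v)=p^2\,d\psi(N)+2p\,d\psi(U)+2\Hess(t)(U,U).
\]
Since $d\psi=(1+O(t))\,dt+O(t^2)$ and $\Hess(t)|_{E\times E}=O(t)$,
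\begin{gather*}
	d\psi(N)=\psi+O(t^2),\qquad d\psi(U)=k+O\big(\abs{tk}+t^2\abs w\big),\\
	\Hess(t)(U,U)=O\big(k^2+\abs k\abs w+\abs t\abs w^2\big).
\end{gather*}
After multiplication by $t$, each error term is $O(\abs t^{1/2})\abs{dv}_*^2$, by \eqref{eq: sizes}.
Now \eqref{eq: Hessian} follows from \eqref{eq: square}.
\end{proof}

\subsection{Formulating the theorem}

\begin{thm}[Unique continuation] \label{thm: UC}
Under Assumption~\ref{ass}, there is an $\e>0$ with the following property.
Let $u_1,u_2$ be smooth $\R^r$-valued functions on $\cU$ which are $O(t^\infty)$.
Suppose that for each $\delta<\e$ there is a constant $C$ with
\begin{equation} \label{eq: inequality}
	\abs{\Box u_1}+\abs{\p_tu_2}\leq\frac C{\abs t}\big(\abs{du_1}_*+\abs{u_1}+\abs{u_2}\big)
	\qquad\text{for } 0<\abs t\leq\delta .
\end{equation}
Then $u_1=u_2=0$ on $\cU$.
\end{thm}

The theorem is proved in Subsection~\ref{subsec: proof UC}.
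We will use it in the following form.

\begin{cor} \label{cor: UC}
Let $u_1,u_2$ be smooth sections of vector bundles with connection over $M$, defined on $\cU$.
If both are $O(t^\infty)$ and
\[
	\Box u_1=\cM(u_1,\n u_1,u_2),\qquad \n_tu_2=\cM(u_1,\n u_1,u_2),
\]
then $u_1=u_2=0$ on $\cU$.
\end{cor}

\begin{proof}
Over the compact set $\overline\cU$, embed the bundles in a trivial real bundle.
This changes $\Box$ by terms of order at most one and $\n_t$ by terms of order zero.
The components therefore satisfy $\abs{\Box u_1}+\abs{\p_tu_2}\leq C(\abs{du_1}+\abs{u_1}+\abs{u_2})$ on compact subsets of $\cU$.
Since $\abs t\abs{du_1}\leq C\abs{du_1}_*$, this implies \eqref{eq: inequality}.
\end{proof}

\subsection{The Carleman estimate}

Let $d\mu_g$ be the volume density of $g$.
On $\cU\setminus\cH$, put
\[
	b:=\tfrac12\sgn(t),\qquad d\mu_\la:=\abs t^{b-2\la}\,d\mu_g .
\]

\begin{thm}[Carleman estimate] \label{thm: Carleman}
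Under Assumption~\ref{ass}, there are $\e,C>0$ such that
\begin{align}
	\la\int t^{-2}\big(\abs{du}_*^2+\la^2u^2\big)\,d\mu_\la&\leq C\int(\Box u)^2\,d\mu_\la, \label{eq: Carleman}\\
	\la^2\int t^{-2}u^2\,d\mu_\la&\leq C\int(\p_tu)^2\,d\mu_\la \label{eq: Hardy}
\end{align}
for all $\la\geq1$ and all real $u\in C_c^\infty(\cU)$ with $u=O(t^\infty)$.
\end{thm}

\begin{proof}
All constants below are independent of $u$ and $\la$.
Put
\[
	v:=\abs t^{-\la}u,\qquad F:=\abs t^{-\la}\Box u,\qquad e:=\abs{dv}_*^2+\la^2v^2 .
\]
Then
\begin{equation} \label{eq: conjugate}
	F=\Box v+qv+\frac{2\la}tNv,\qquad q:=\frac\la t\Box t+\la(\la-1)\frac\psi{t^2}.
\end{equation}
By Lemma~\ref{le: geometry}, $q=\la^2(t^{-1}+f_\la)$, where $f_\la$ is bounded in $C^1$ uniformly for $\la\geq1$.

For any vector field $X$, the divergence of
\[
	(Xv)\grad v-\tfrac12\big(g(\grad v,\grad v)-qv^2\big)X
\]
equals $(\Box v+qv)Xv-Q$, where
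\[
	Q:=-g(\n_{\grad v}X,\grad v)+\tfrac12\dv(X)\,g(\grad v,\grad v)-\tfrac12\dv(qX)\,v^2 .
\]
We choose
\[
	X:=\frac{\abs t^b}t\,N
\]
and integrate over $\cU\setminus\cH$.
There are no boundary terms, because $v$ decays together with its derivatives faster than any power of $t$.
Hence
\begin{equation} \label{eq: identity}
	\int Q\,d\mu_g=\int(\Box v+qv)\,Xv\,d\mu_g .
\end{equation}

Since $\frac d{dt}\big(\abs t^b/t\big)=(b-1)\abs t^{b-2}$, Lemma~\ref{le: geometry} gives
\begin{align*}
	g(\n_{\grad v}X,\grad v)&=\abs t^{b-2}\big(t\,\Hess(t)(\grad v,\grad v)-(1-b)(Nv)^2\big),\\
	\dv(X)&=\abs t^{b-2}\big(t\,\Box t+(b-1)\psi\big)=\abs t^{b-2}\,t\,\big(b+O(t)\big),\\
	\dv(qX)&=q\dv(X)+Xq=\abs t^{b-2}\la^2\big(b-1+O(t)\big).
\end{align*}
Inserting \eqref{eq: metric} and \eqref{eq: Hessian}, we find
\[
	\abs t^{2-b}\,Q=\frac{1-b}2\big((Nv)^2+(Kv)^2+\la^2v^2\big)+\frac{bt}2\abs{\n^Ev}^2+O(\abs t^{1/2})\,e .
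\]
Here $1-b\geq\frac12$ and $bt=\frac12\abs t$.
For small $\e$, we thus have the pointwise bound
\[
	Q\geq\tfrac18\abs t^{b-2}e .
\]
On the other hand, \eqref{eq: conjugate} gives
\[
	(\Box v+qv)\,Xv=\abs t^{b-2}\big(tF\,Nv-2\la(Nv)^2\big)\leq\frac{\abs t^bF^2}{8\la}.
\]
So \eqref{eq: identity} yields
\[
	\la\int\abs t^{b-2}e\,d\mu_g\leq\int\abs t^bF^2\,d\mu_g=\int(\Box u)^2\,d\mu_\la .
\]
Now $K$ and $E$ annihilate $t$, and $\abs t^{-\la}Nu=Nv+\la(\psi/t)v$.
Therefore $\abs t^{-2\la}(\abs{du}_*^2+\la^2u^2)\leq Ce$, and \eqref{eq: Carleman} follows.

Estimate \eqref{eq: Hardy} is Hardy's inequality.
On each half of an integral curve of $\p_t$, integration by parts gives
\[
	(2\la+1-b)\int\frac{u^2}{t^2}\abs t^{b-2\la}\,dt=2\int\frac ut\,(\p_tu)\abs t^{b-2\la}\,dt .
\]
Apply the Cauchy--Schwarz inequality and integrate over $\cH$, noting that $d\mu_g$ is comparable to a product density.
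\end{proof}

\subsection{Proof of unique continuation} \label{subsec: proof UC}

\begin{proof}[Proof of Theorem~\ref{thm: UC}]
Take $\e$ from Theorem~\ref{thm: Carleman} and fix $\delta<\e$.
Let $\chi\in C_c^\infty(\cU)$ equal $1$ for $\abs t\leq\delta$.
Put
\[
	G:=t^{-2}\big(\abs{du_1}_*^2+\abs{u_1}^2+\abs{u_2}^2\big),\qquad I(\la):=\int_{\abs t<\delta}G\,d\mu_\la<\infty .
\]
Apply \eqref{eq: Carleman} to the components of $\chi u_1$ and \eqref{eq: Hardy} to those of $\chi u_2$, and add.
On the right, use \eqref{eq: inequality} where $\abs t\leq\delta$ and $\abs t^{-2\la}\leq\delta^{-2\la}$ elsewhere.
The result is
\[
	\la I(\la)\leq C_1I(\la)+C_2\delta^{-2\la},
\]
with $C_1$ and $C_2$ independent of $\la$.
For all $\la\geq C_1+1$, it follows that
\[
	\int_{\abs t<\delta}\Big(\frac\delta{\abs t}\Big)^{2\la}\abs t^b\,G\,d\mu_g\leq C_2 .
\]
Letting $\la\to\infty$ shows that $G=0$ for $0<\abs t<\delta$.
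Since $\delta<\e$ was arbitrary, $u_1=u_2=0$.
\end{proof}

\section{Extension of Killing vector fields} \label{sec: Killing}

In Subsections~\ref{subsec: jets} and \ref{subsec: transport}, we impose Assumption~\ref{ass} and $\Ric=0$.
Let $Z$ be any vector field and $h=\cL_Zg$.
The identity $\cL_Z\Ric=0$ and the formula for the linearised Ricci tensor \cite[Thm.~1.174]{Be87} give
\begin{equation} \label{eq: linearised}
	\Box h=\cL_{\xi^\sharp}g+\cM(h),\qquad\text{where}\quad \xi:=\dv h-\tfrac12d\tr_gh=(\Box Z)^\flat .
\end{equation}

\subsection{The Killing equation to infinite order} \label{subsec: jets}

We extend tensor fields on $\cH$ to $\cU=(-\e,\e)\times\cH$ so that they are independent of $t$, and denote the extension of $V$ by $W$.
Thus $[W,\p_t]=0$.

\begin{prop} \label{prop: jets}
We have $g(W,W)=-t+O(t^2)$ and $\cL_Wg=O(t^\infty)$.
\end{prop}

\begin{proof}
Let $X,Y$ denote vector fields on $\cH$, and let $h=\cL_Wg$.

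\emph{Step 1: the lowest orders.}
By \eqref{eq: eta}, $R(Y,X)V=\frac12d\eta(Y,X)V$.
The endomorphism $R(\cdot,X)V$ of $TM|_\cH$ takes values in $V^\perp=T\cH$, so its trace can be computed on $T\cH$.
This gives $0=\Ric(X,V)=\frac12d\eta(V,X)$.
Since $\eta(V)=1$, we conclude that $\cL_V\eta=0$.

Next, $\p_tg(\p_t,X)=g(\p_t,\n_X\p_t)=0$.
Hence
\[
	g=dt\otimes\eta+\eta\otimes dt+\gamma_t,\qquad h=\cL_V\gamma_t,
\]
where $\gamma_t$ is the restriction of $g$ to $\{t\}\times\cH$.
In particular, $h(\p_t,\cdot)=0$ everywhere, and $h=O(t)$ by \eqref{eq: eta}.
At $t=0$, we compute
\[
	\dot\gamma_0(V,X)=g(\n_VL,X)+g(V,\n_XL)=(\cL_V\eta)(X)-2g(L,\n_XV)=-\eta(X).
\]
Taking $X=V$ gives $g(W,W)=-t+O(t^2)$.
Applying $\cL_V$ gives
\begin{equation} \label{eq: first order}
	(\cL_V\dot\gamma_0)(V,\cdot)=0 .
\end{equation}

\emph{Step 2: induction.}
Suppose that $h=t^mk$ with $m\geq1$ and $k$ smooth.
We show that $k|_\cH=0$.
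In \eqref{eq: linearised}, we have $\xi=t^{m-1}\zeta$, where $\zeta$ is smooth and
\[
	\zeta(X)=m\,k(V,X)\quad\text{on }\cH .
\]
By Lemma~\ref{le: geometry}, $\Box t^m=m^2t^{m-1}+O(t^m)$.
So \eqref{eq: linearised} becomes
\begin{equation} \label{eq: expansion}
\begin{split}
	m\,t^{m-1}(2\n_Nk+mk)={}&(m-1)t^{m-2}(dt\otimes\zeta+\zeta\otimes dt)\\
	&+t^{m-1}\cL_{\zeta^\sharp}g+O(t^m).
\end{split}
\end{equation}
We claim that $k(V,X)=0$ on $\cH$.
For $m=1$ this is \eqref{eq: first order}.
For $m\geq2$, the terms of order $t^{m-2}$ in \eqref{eq: expansion} force $\zeta=0$ on $\cH$, which again gives the claim.

Thus $\zeta$ annihilates $T\cH$.
Since $\cH$ is totally geodesic, $(\n_X\zeta)(Y)=0$ on $\cH$.
Evaluate \eqref{eq: expansion} on $(X,Y)$, which removes the terms containing $dt$, divide by $t^{m-1}$ and set $t=0$.
We obtain
\[
	(2\n_Vk+mk)(X,Y)=0\quad\text{on }\cH .
\]
On $\cH$ we have $k(V,\cdot)=k(L,\cdot)=0$, so only components along $E\subset T\cH$ contribute to a full contraction with $k$.
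Hence the function $f:=g(k,k)$ on $\cH$ is non-negative, vanishes only where $k$ does, and satisfies
\[
	Vf=2g(\n_Vk,k)=-mf .
\]
At a maximum of $f$ on the compact manifold $\cH$, the left-hand side is zero.
Therefore $f=0$, and $h=O(t^{m+1})$.
\end{proof}

\subsection{Killing transport} \label{subsec: transport}

Let $Z$ be a vector field on $\cU$ and let $A$ be a field of skew-adjoint endomorphisms of $T\cU$.
We regard $\n Z$ as the endomorphism $X\mapsto\n_XZ$, and let endomorphisms act on tensors as derivations.
Define
\[
	B:=\n Z-A,\qquad P(X):=\n_XA+R(Z,X),\qquad \cD:=\n_Z-A,\qquad T:=\cD R .
\]
The operator $\cD$ is a derivation which commutes with contractions and satisfies $\cD g=0$.
If $B=0$, then $\n Z$ is skew-adjoint, so $Z$ is a Killing vector field.
We say that $(Z,A)$ is \emph{Killing transported} if $B\p_t=0$ and $P(\p_t)=0$, that is,
\begin{equation} \label{eq: transport}
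	\n_tZ=A\p_t,\qquad \n_tA=R(\p_t,Z).
\end{equation}

\begin{lemma} \label{le: system}
Let $(Z,A)$ be Killing transported, and put $u_1=T$ and $u_2=(B,P,\n B,\n P)$.
Then $T=\cM(u_2)$ and
\[
	\Box u_1=\cM(u_1,u_2),\qquad \n_tu_2=\cM(u_1,\n u_1,u_2).
\]
\end{lemma}

\begin{proof}
Substituting $\n_XA=P(X)-R(Z,X)$ and using the first Bianchi identity, we get
\begin{equation} \label{eq: dB}
\begin{split}
	(\n_XB)Y-(\n_YB)X&=R(X,Y)Z-(\n_XA)Y+(\n_YA)X\\
	&=P(Y)X-P(X)Y .
\end{split}
\end{equation}
The second Bianchi identity and $\n Z=A+B$ give
\begin{equation} \label{eq: dP}
\begin{split}
	(\n_XP)(Y)-(\n_YP)(X)&=[R(X,Y),A]+(\n_ZR)(X,Y)\\
	&\qquad+R(\n_XZ,Y)+R(X,\n_YZ)\\
	&=T(X,Y)+R(BX,Y)+R(X,BY).
\end{split}
\end{equation}
In particular, $T=\cM(u_2)$.
Now put $X=\p_t$.
By \eqref{eq: transport}, $(\n_YB)\p_t=-B\n_Y\p_t$ and $(\n_YP)(\p_t)=-P(\n_Y\p_t)$.
So \eqref{eq: dB} and \eqref{eq: dP} show that
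\[
	\n_t(B,P)=\cM(B,P,T).
\]
Differentiating this once, and commuting $\n$ with $\n_t$, yields the equation for $u_2$.

For the wave equation, observe that the definitions give
\[
	[\cD,\n_X]=\n_{[Z,X]}+P(X),\qquad \cD X=[Z,X]+BX .
\]
Every tensor field $\Theta$ therefore satisfies
\[
	(\cD\n\Theta)(X)=\cD\n_X\Theta-\n_{\cD X}\Theta=\n_X\cD\Theta+P(X)\Theta-\n_{BX}\Theta .
\]
Applying this to $R$ and then to $\n R$, we find $\cD\n^2R=\n^2T+\cM(u_2)$.
Since $\cD g=0$, we may take the trace:
\[
	\cD\Box R=\Box T+\cM(u_2).
\]
When $\Ric=0$, the second Bianchi identity implies that $\Box R$ is a linear combination of metric contractions of $R\otimes R$.
Hence $\cD\Box R=\cM(T)$.
\end{proof}

\begin{prop} \label{prop: collar}
Let $Y$ be a vector field near $\cH$ with $\cL_Yg=O(t^\infty)$.
Let $Z$ be the solution on $\cU$ of the Jacobi equation
\begin{equation} \label{eq: Jacobi}
	\n_t\n_tZ=R(\p_t,Z)\p_t,\qquad Z|_\cH=Y|_\cH,\qquad \n_tZ|_\cH=\n_tY|_\cH .
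\end{equation}
Then $Z$ is a Killing vector field and $Z-Y=O(t^\infty)$.
\end{prop}

\begin{proof}
Solve the linear ordinary differential equation \eqref{eq: transport} on $\cU$ with $(Z,A)=(Y,\n Y)$ on $\cH$.
The field $A$ is skew-adjoint, since its initial value and $R(\p_t,Z)$ are.
The field $Z$ satisfies \eqref{eq: Jacobi}, so the notation is consistent.

The tensor $X\mapsto\n_X\n Y+R(Y,X)$ is the Lie derivative of the Levi-Civita connection along $Y$.
It is a linear expression in $\n\cL_Yg$ and is therefore $O(t^\infty)$.
In particular, $(Y,\n Y)$ solves \eqref{eq: transport} up to an error $O(t^\infty)$.
It follows that $(Z,A)=(Y,\n Y)+O(t^\infty)$, and hence that $B$ and $P$ are $O(t^\infty)$.
By Lemma~\ref{le: system}, the same is true of $T$, and Corollary~\ref{cor: UC} applies.
We conclude that $B=0$ on $\cU$.
\end{proof}

\subsection{Compact Cauchy horizons}

From now on, $\cH$ is a compact Cauchy horizon of $\Sigma$ with constant non-zero surface gravity, and the null energy condition holds.
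By Theorem~\ref{thm: smooth}, Assumption~\ref{ass} is satisfied after rescaling $V$.
Reversing the time orientation if necessary, we may assume that $\cH=\cH_+$.
We take $\e$ so small that $\cU\subset I^+(\Sigma)$, and set
\[
	\cO:=\cU\cup D(\Sigma),\qquad \cU_-:=\{t<0\},\qquad S:=\{t=-\e/2\}.
\]
Let $D_0$ be the union of the components of $D(\Sigma)$ that meet $\cU$, so $D_0=D(\Sigma)$ if $\Sigma$ is connected.

We recall three facts about a globally hyperbolic spacetime.
First, no future or past inextendible causal curve stays in a compact set \cite[Lem.~14.13]{ON83}.
Second, every point of the future Cauchy horizon of a closed acausal hypersurface is the starting point of a past inextendible lightlike geodesic within that horizon, and likewise with future and past exchanged \cite[Prop.~14.53]{ON83}.
Third, a linear wave equation has exactly one smooth solution for given smooth Cauchy data on a compact spacelike Cauchy hypersurface \cite[Thm.~3.2.11]{BGP07}.
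The following lemma is a variant of \cite[Prop.~3.1]{P18}.

\begin{lemma} \label{le: causal}
We have $\cU\cap D(\Sigma)=\cU_-$, and $S$ is a spacelike Cauchy hypersurface of both $\cU_-$ and $D_0$.
\end{lemma}

\begin{proof}
Since $\cU\cap\p D(\Sigma)=\cH$, each component of $\cU\setminus\cH$ is either contained in $D(\Sigma)$ or disjoint from it.
For $t>0$, the vector field $K$ is timelike and tangent to the compact level sets of $t$.
By the first fact, $\{t>0\}$ is disjoint from $D(\Sigma)$.

Let $x\in\cH$ and $y\in I^-(x)\cap\cU$.
Then $y\in D(\Sigma)$.
Indeed, $I^+(y)$ contains a point of the future domain of dependence of $\Sigma$, and a timelike segment from that point to $y$ lies in $I^+(\Sigma)$ and so misses $\Sigma$.
Every past inextendible causal curve from $y$ must therefore meet $\Sigma$.
It follows that the past side of $\cH$ is $\cU_-$, and that $\cU\cap D(\Sigma)=\cU_-$.

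On $\cU_-$ we have $\psi<0$, so $S$ is spacelike and $t$ increases strictly along future directed causal curves.
An inextendible causal curve in $\cU_-$ that missed $S$ would stay in a compact slab in one direction.
So $S$ is a Cauchy hypersurface of $\cU_-$.

A future directed causal curve in $D_0$ that starts on $S$ cannot leave the set $\{-\e/2\leq t<0\}$, which is closed in $D_0$.
Hence $S$ is acausal in $D_0$.
Suppose that $x$ lies on the future Cauchy horizon of $S$ in $D_0$.
By the second fact, the compact set $J^+(S)\cap J^-(x)$ of $D_0$ contains a past inextendible causal curve, which is impossible.
The past Cauchy horizon is empty for the same reason.
The domain of dependence of $S$ is thus open and closed in $D_0$.
It meets every component, so it equals $D_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: wave}]
By Corollary~\ref{cor: UC} with $u_2=0$, the section vanishes on $\cU$.
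Its Cauchy data on $S$ are then zero, so it vanishes on $D_0$ by Lemma~\ref{le: causal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: extension}]
Proposition~\ref{prop: collar} provides a Killing vector field $Z$ on $\cU$ with $Z-Y=O(t^\infty)$.
By \eqref{eq: linearised}, $\Box Z=0$.
Let $\hat Z$ solve $\Box\hat Z=0$ on $D_0$, with the same Cauchy data on $S$ as $Z$.
By Lemma~\ref{le: causal} and uniqueness, $\hat Z=Z$ on $\cU_-=\cU\cap D_0$.
By \eqref{eq: linearised} again, $h=\cL_{\hat Z}g$ solves $\Box h=\cM(h)$.
It vanishes near $S$, so it vanishes on $D_0$.
Thus $Z$ and $\hat Z$ define a Killing vector field on $\cU\cup D_0$, which we extend by zero to any remaining components of $\cO$.

For uniqueness, let $Z'$ be a Killing vector field on $\cO$ with $Z'|_\cH=0$.
At a point of $\cH$, the skew-adjoint map $\n Z'$ vanishes on the hyperplane $T\cH$.
Its rank is even and at most one, so it is zero.
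On a connected manifold, a Killing vector field is determined by its value and first derivative at one point.
Hence $Z'=0$ on every component of $\cO$ that meets $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Multiplying $V$ by a constant does not affect the statement, so we keep $\kappa=\frac12$.
By Proposition~\ref{prop: jets}, we may take $Y=W$ in the preceding proof.
This gives a Killing vector field $Z$ on $\cO$ with $Z|_\cH=V$, and we have just seen that the restriction to $\cH$ determines it.
Since $[W,\p_t]=0$ and $\n_t\p_t=0$,
\[
	\n_t\n_tW=\n_t\n_W\p_t=R(\p_t,W)\p_t .
\]
So $W$ solves \eqref{eq: Jacobi}, and $Z=W$ on $\cU$.
Finally, $g(W,W)=-t+O(t^2)$ and $\cU\cap D(\Sigma)=\{t<0\}$ give the asserted causal character.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIK10}
S.~Alexakis, A.~D.~Ionescu and S.~Klainerman,
\emph{Hawking's local rigidity theorem without analyticity},
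Geom. Funct. Anal. \textbf{20} (2010), 845--869.

\bibitem{ASS16}
S.~Alexakis, V.~Schlue and A.~Shao,
\emph{Unique continuation from infinity for linear waves},
Adv. Math. \textbf{286} (2016), 481--544.

\bibitem{BGP07}
C.~B\"ar, N.~Ginoux and F.~Pf\"affle,
\emph{Wave equations on Lorentzian manifolds and quantization},
European Mathematical Society, Z\"urich, 2007.

\bibitem{Be87}
A.~L.~Besse,
\emph{Einstein manifolds},
Springer, Berlin, 1987.

\bibitem{BR21}
I.~Bustamante and M.~Reiris,
\emph{On the existence of Killing fields in smooth spacetimes with a compact Cauchy horizon},
Classical Quantum Gravity \textbf{38} (2021); arXiv:2006.08934.

\bibitem{FRW99}
H.~Friedrich, I.~R\'acz and R.~M.~Wald,
\emph{On the rigidity theorem for spacetimes with a stationary event horizon or a compact Cauchy horizon},
Comm. Math. Phys. \textbf{204} (1999), 691--707.

\bibitem{Ge69}
R.~Geroch,
\emph{Limits of spacetimes},
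Comm. Math. Phys. \textbf{13} (1969), 180--193.

\bibitem{GM22}
S.~Gurriaran and E.~Minguzzi,
\emph{Surface gravity of compact non-degenerate horizons under the dominant energy condition},
Comm. Math. Phys. \textbf{395} (2022); arXiv:2108.04056.

\bibitem{HS16}
G.~Holzegel and A.~Shao,
\emph{Unique continuation from infinity in asymptotically anti-de Sitter spacetimes},
Comm. Math. Phys. \textbf{347} (2016), 723--775.

\bibitem{IK13}
A.~D.~Ionescu and S.~Klainerman,
\emph{On the local extension of Killing vector-fields in Ricci flat manifolds},
J. Amer. Math. Soc. \textbf{26} (2013), 563--593.

\bibitem{Ko55}
B.~Kostant,
\emph{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold},
Trans. Amer. Math. Soc. \textbf{80} (1955), 528--542.

\bibitem{La15}
E.~Larsson,
\emph{Smoothness of compact horizons},
Ann. Henri Poincar\'e \textbf{16} (2015), 2163--2214.

\bibitem{Mi15}
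E.~Minguzzi,
\emph{Area theorem and smoothness of compact Cauchy horizons},
Comm. Math. Phys. \textbf{339} (2015), 57--98.

\bibitem{Mo75}
V.~Moncrief,
\emph{Spacetime symmetries and linearization stability of the Einstein equations.~I},
J. Math. Phys. \textbf{16} (1975), 493--498.

\bibitem{MI83}
V.~Moncrief and J.~Isenberg,
\emph{Symmetries of cosmological Cauchy horizons},
Comm. Math. Phys. \textbf{89} (1983), 387--413.

\bibitem{ON83}
B.~O'Neill,
\emph{Semi-Riemannian geometry with applications to relativity},
Academic Press, New York, 1983.

\bibitem{P18}
O.~L.~Petersen,
\emph{Wave equations with initial data on compact Cauchy horizons},
Anal. PDE \textbf{14} (2021); arXiv:1802.10057.

\bibitem{P21}
O.~L.~Petersen,
\emph{Extension of Killing vector fields beyond compact Cauchy horizons},
Adv. Math. \textbf{391} (2021); arXiv:1903.09135.

\bibitem{PR23}
O.~Petersen and I.~R\'acz,
\emph{Symmetries of vacuum spacetimes with a compact Cauchy horizon of constant non-zero surface gravity},
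Ann. Henri Poincar\'e \textbf{24} (2023); arXiv:1809.02580.

\end{thebibliography}

\end{document}
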